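# Kilometer-range RF field sensing with a passive single-mode Rydberg-atomic transducer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a passive Rydberg-atomic transducer can retain a fixed fraction of its laboratory performance across kilometers of turbulent air. The corner cube of earlier work is replaced by a single-mode filter and a weak reference reflector. The echo then determines the one-way optical link, so that a base station can reproduce the laboratory light fields in the distant vapor cell. We derive a lower bound on the signal-to-noise ratio that needs no model of the atoms or of the fading statistics. For a 1-inch transducer and $C_n^2=10^{-15}\,\mathrm{m}^{-2/3}$, more than one third of the laboratory value survives, apart from fixed transmission losses. This holds at 1 km without wavefront correction and at 10 km with a 1 m adaptive base aperture. The demonstrated range of passive free-space transducers is about 30 m.

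---

In 2012, Sedlacek *et al.* [1] measured microwave fields through their effect on electromagnetically induced transparency (EIT) in a Rydberg-excited vapor. The method has since become far more sensitive. A microwave local oscillator (LO) gave 55 nV cm⁻¹ Hz⁻¹ᐟ² in cesium [2]. A rubidium receiver reached 87 nV cm⁻¹ Hz⁻¹ᐟ² with an LO, and 176 nV cm⁻¹ Hz⁻¹ᐟ² with two extra lasers in its place [3]. These figures rely on stable, overlapping beams in the cell.

Optical fibers preserve such beams but tether the sensor [4]. Otto *et al.* [5] removed the tether by placing a corner cube behind the cell, and detected amplitude-modulated microwaves over a free-space link of about 30 m. To our knowledge, no longer link of this kind has been reported. Their signal-to-noise ratio (SNR) fell beyond 10 m as the beams changed size, and they put the limit of their setup near 60 m. They proposed beams of longer Rayleigh length to go further. Over kilometers, however, turbulence also distorts the probe and coupling beams, and does so differently for each. The atoms respond nonlinearly to both, and a passive unit has no detector with which to report what they receive.

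In this Letter, we give an architecture that overcomes this problem and prove a bound on its performance. It draws on reciprocity-based control of optical links [6], time reversal on a single scatterer [7], and truncated channel inversion [8]. Reflection from a distant single-mode terminal is also used, with powered components, in frequency transfer [9]. Our contributions are the passive transducer, the guarantee in Eq. (3), and the loss bounds in Eqs. (5)–(7) that make it explicit. The work is theoretical, and we report no experiment or simulation.

```
      BASE STATION                        PASSIVE SENSING UNIT
lasers, mode shaper,  <==== L ====>  lens - single-mode - reference - polarizing
detectors              turbulence           filter        reflector   loop with cell
```
*FIG. 1. Schematic of the link. The reference echo keeps the launched polarization. Light that has crossed the cell returns in the orthogonal one.*

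Figure 1 shows the setup. A lens of diameter $d$ feeds a filter that passes one spatial mode per color in either polarization, such as a short polarization-maintaining fiber. A surface behind the filter reflects a known small amplitude $r$. The remaining light enters a loop formed by a polarizing beam splitter, a half-wave plate and the cell. Probe and coupling light are launched with orthogonal polarizations, so they circulate in opposite directions. Each returns through the filter with its polarization exchanged. Fixed dielectric optics in the loop reproduce the beams of a chosen laboratory receiver, which we call the *bench receiver*. Turbulence can now alter each beam in the cell only by one complex factor.

For each color, the base station controls a set of orthonormal spatial modes. Let $\mathbf g$ be the vector of amplitudes that it receives when the filter emits unit amplitude. The link efficiency is $\eta=\|\mathbf g\|^2\le1$. By reciprocity [6], launching the vector $\mathbf u$ delivers an amplitude $c$ and produces an echo $\mathbf e$, where

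$$c=\mathbf g^{T}\mathbf u,\qquad \mathbf e=rc\,\mathbf g. \tag{1}$$

Since $\mathbf u^T\mathbf e=rc^2$, any nonzero echo determines the link up to a sign:

$$\mathbf g=\pm\frac{\mathbf e}{\sqrt{r\,\mathbf u^T\mathbf e}}. \tag{2}$$

The launch $\mathbf u=\sqrt P\,\mathbf g^*/\eta$ then delivers exactly the power $P$ at a cost $P/\eta$. A corner cube does not allow this inference, because odd aberrations near it cancel from its echo while still reaching the atoms.

Label the colors by $j$, with $j=\mathrm p$ for the probe and $j=\mathrm c$ for the coupling beam, and let $P_j$ be the powers needed for bench operation. Fix a threshold $0<\tau<1$ and call the link *open* when every $\eta_j\ge\tau$. While it is open, the base delivers the powers $P_j$ and detects the returning probe in the mode $\mathbf g_\mathrm p/\sqrt{\eta_\mathrm p}$. Otherwise it only tracks the echoes. It never needs to launch more than $P_j/\tau$.

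We make three assumptions.

1. Propagation is scalar, paraxial and reciprocal. The link changes slowly compared with the round trip, the control loop, the atomic response and the signal modulation. Data are averaged over many such changes.
2. The base measures the echoes and synthesizes its modes without error, and its detector adds no noise.
3. The bench signal is a quadrature of one optical mode, with noise at or above the shot-noise level. Small-signal photodetection qualifies, since only the mode of the transmitted carrier beats with that carrier.

Let $T$ be the fixed transmission of this mode from cell to detector, excluding $\eta_\mathrm p$. Uniform extinction by haze merely rescales $\mathbf g$. We count it in $T$ on the way back and in $P_j$ on the way out.

Our main result involves only the mean one-way losses $\ell_j=1-\langle\eta_j\rangle$. *For any such bench receiver, at equal RF fields and equal total averaging time, the power SNR obeys*

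$$\frac{\mathrm{SNR}}{\mathrm{SNR}_{\rm bench}}\ \ge\ TG,\qquad G\ \ge\ 1-\frac{\sum_j\ell_j}{1-\tau}. \tag{3}$$

*The link is open for at least a fraction $G$ of the time.*

To prove this, let $I=1$ when the link is open and $I=0$ otherwise, and define $G=\langle I\eta_\mathrm p\rangle\le\langle I\rangle$. When $I=1$, the fields in the cell are those of the bench up to overall phases, which do not affect a ladder scheme. The atoms therefore produce the bench signal $s$ and the bench noise density $\mathcal N$, whatever their saturation, Doppler broadening or optical depth.

The return path acts as a beam splitter of transmission $T\eta_\mathrm p$. It leaves the signal $\sqrt{T\eta_\mathrm p}\,s$ and the noise

$$T\eta_\mathrm p\mathcal N+(1-T\eta_\mathrm p)\mathcal N_0\le\mathcal N,$$

where $\mathcal N_0$ is the shot-noise level. Weight the record by the known factor $I\sqrt{\eta_\mathrm p}$ and average. The signal becomes $\sqrt T\,Gs$ and the noise is at most $G\mathcal N$, which gives the first inequality.

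For the second, note that at every instant

$$I\eta_\mathrm p\ \ge\ 1-\sum_j\frac{1-\eta_j}{1-\tau}. \tag{4}$$

If $I=1$, the probe term alone makes the right side at most $\eta_\mathrm p$. If $I=0$, one term of the sum exceeds 1 and the right side is negative. Averaging Eq. (4) completes the proof. No distribution of the fading, or correlation between colors, has been assumed.

We next bound the losses for Kolmogorov turbulence of uniform strength $C_n^2$. We use the standard Markov model, which covers both weak and strong scintillation [10]. Let the filter mode be a Gaussian with waist $w_0$ at the lens, aimed at the base with an error $\theta$. For wavelength $\lambda=2\pi/k$ and range $L$, define

$$W=\frac{\lambda L}{\pi w_0},\qquad \vartheta=\frac{\pi w_0\theta}{\lambda},$$

$$\sigma^2=1.371\,k^2C_n^2L\,(w_0^2+W^2/3)^{5/6},\qquad b=(0.547\,k^{1/3}C_n^2L^{8/3})^{3/5}.$$

A base with one fixed mode, matched to the beam that would arrive in vacuum, has

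$$\ell\le1-e^{-\sigma^2-\vartheta^2}. \tag{5}$$

A base with all matched Hermite–Gauss modes of total order at most $N$ has

$$\ell\le\frac1{N+1}\Big[\vartheta^2+\sigma^2\prod_{m=1}^N\Big(1+\frac1{6m}\Big)\Big]. \tag{6}$$

A base whose square single-mode segments of side $\delta$ cover a disk of radius $R>\theta L$ has, for a suitable offset of the grid,

$$\ell\le0.073+0.927\exp\!\Big[-\frac{2(R-\theta L)^2}{w_0^2+W^2+32b^2}\Big]+\frac{\delta^2}{6W^2}+0.219\,k^2C_n^2L\,\delta^{5/3}. \tag{7}$$

These inequalities are proved in the supplementary material without expanding in $C_n^2$. Related mode-power distributions have been obtained from low-order phase expansions and from a mode-coupling model [11].

Table I evaluates the bounds for the 780 nm probe and 480 nm coupling light of Ref. [5]. We keep its 1-inch optics, $d=25.4$ mm, and take $w_0=5.5$ mm. Clipping at the lens adds less than 0.01 to each loss and is included. We set $\tau=0.2$, so the lasers need a fivefold power reserve.

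*TABLE I. Upper bounds on the mean losses and lower bounds on $G$. The aim is exact except in the last row.*

| Base station | $C_n^2$ (m$^{-2/3}$) | $L$ (km) | $\ell_\mathrm p$ | $\ell_\mathrm c$ | $G$ |
|---|---|---|---|---|---|
| One fixed mode | $10^{-15}$ | 1 | 0.21 | 0.25 | 0.42 |
| One fixed mode | $10^{-14}$ | 0.4 | 0.21 | 0.30 | 0.36 |
| 45 modes ($N=8$) | $10^{-15}$ | 2 | 0.24 | 0.28 | 0.35 |
| 45 modes ($N=8$) | $10^{-14}$ | 0.8 | 0.22 | 0.28 | 0.37 |
| $R=0.5$ m, $\delta=8$ mm | $10^{-15}$ | 10 | 0.27 | 0.24 | 0.36 |
| $R=0.25$ m, $\delta=4$ mm | $10^{-14}$ | 3 | 0.16 | 0.22 | 0.52 |
| $R=0.5$ m, $\delta=8$ mm, $\theta=0.4$ mrad | $10^{-15}$ | 1 | 0.10 | 0.11 | 0.73 |

In every row, diffraction, turbulence and outages together cost less than 4.6 dB. By Eq. (7), the same unit achieves this at any range once $R$ is large enough and $\delta$ small enough.

For the given apertures, the 10 km figure is within a factor of 4.4 of the diffraction limit. Between apertures of areas $A_1$ and $A_2$, no choice of mode, even an adaptive one, has a mean efficiency above $A_1A_2/(\lambda L)^2$ (Ref. [12] and the supplementary material). No 1-inch unit can therefore return 36% of its probe light to the 1 m base from beyond 44 km.

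Equation (3) also carries phase-sensitive reception over to a passive unit. Otto *et al.* noted that adding an LO source to the unit would limit its portability, but the LO can be sent from the base. In free space, an antenna of effective area $A$ produces the amplitude $E$ with the power $E^2\lambda_{\rm RF}^2L^2/(2Z_0A)$, where $Z_0=377\,\Omega$. This is about 0.6 W for 1 mV/cm at 13.9 GHz, 10 km and $A=1$ m².

The field sensitivity of a linear receiver worsens by at most $(TG)^{-1/2}$. Suppose that the LO at the cell is steady and that $T=0.1$, for example 30% for the optics and one third for haze. The superheterodyne receiver of Ref. [3] would then reach **0.46 µV cm⁻¹ Hz⁻¹ᐟ² or better at 10 km**.

The all-optical receiver of Ref. [3] needs no LO but depends on the laser phases. Equation (2) supplies these too, provided that the lasers stay coherent over the round trip and the sign is followed continuously. With the 1 m base at 5 km and $C_n^2=10^{-15}\,\mathrm m^{-2/3}$, the losses at 780, 776, 480 and 1258 nm are at most 0.11, 0.11, 0.15 and 0.12. Hence $G\ge0.38$, and the same $T$ gives 0.91 µV cm⁻¹ Hz⁻¹ᐟ² or better.

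The design has two main costs. First, the unit must be aimed, whereas a corner cube aligns itself. A single-mode base requires an error well below $\lambda/\pi w_0$, which is 28 µrad for the coupling beam. A large base relaxes this, as the last row of Table I shows, and slow drift can be followed by moving the base aperture by $\theta L$.

Second, the longest ranges require an elaborate base. The single-mode version needs only a photodiode and a fast attenuator per color for control, since $|e|=|r|\eta|u|$. Turbulence compensators with 45 modes have been built for optical communication [13]. The segmented version needs amplitude and phase control of about $1.3\times10^4$ elements per color at several kilohertz, which would be a substantial engineering project. Equation (3) does not include control errors, although the supplementary material bounds the field error caused by delay.

In summary, a single-mode filter makes the illumination of a distant vapor cell measurable and controllable from the base alone. Under the stated assumptions, this extends passive Rydberg sensing from tens of meters to between 0.4 and 10 km, with a guaranteed share of the bench SNR. An experimental test remains to be done. Because the proof uses no atomic model, it also covers remotely interrogated magnetometers [14] whose readout satisfies the three assumptions.

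## Supplementary Material

The supplementary material, which follows the references, proves Eqs. (5)–(7) and the bounds on clipping, range and delay.

## Data Availability Statement

No data were generated. All numbers follow from the stated formulas and the cited measurements.

---

## Supplementary material: Bounds on the optical link

**Reduction to random wedges.** Place the unit at $z=0$ and let $\psi$ be the normalized field that it emits. In the Markov model [10], the coherence $J=\langle\psi(\mathbf x)\psi^*(\mathbf x')\rangle$ obeys

$$\partial_zJ=\frac{i}{2k}(\nabla^2-\nabla'^2)J-\gamma|\mathbf x-\mathbf x'|^{5/3}J,\qquad\gamma=1.457\,k^2C_n^2. \tag{S1}$$

Let $\mathbf q(z)$ be the isotropic stable process whose independent increments satisfy

$$\langle e^{i\mathbf s\cdot d\mathbf q}\rangle=e^{-\gamma|\mathbf s|^{5/3}dz}.$$

Replacing each slab $dz$ of air by the wedge $e^{i\mathbf x\cdot d\mathbf q}$ gives the same Eq. (S1). Mean efficiencies are linear in $J$, so they can be computed exactly with wedges. We use this replacement only for such means.

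Wedges only displace and tilt the vacuum Gaussian beam. An aiming error is one more wedge, of strength $k\theta$, at $z=0$.

**Proof of Eqs. (5) and (6).** Let $w(z)$ and $\chi(z)$ be the radius and Gouy phase of the vacuum beam. In terms of the two ladder operators $\mathbf a$ of its Hermite–Gauss modes,

$$\mathbf x=\tfrac w2(\mathbf a e^{-i\chi}+\mathbf a^\dagger e^{i\chi}).$$

Each wedge is thus a displacement operator. The beam arrives in a coherent state of amplitude $\boldsymbol\beta+\boldsymbol\beta_0$, with

$$\boldsymbol\beta=\frac i2\int_0^Lwe^{i\chi}\,d\mathbf q,\qquad|\boldsymbol\beta_0|=\vartheta.$$

Its power is distributed over the total mode order $n$ by a Poisson law of mean $|\boldsymbol\beta+\boldsymbol\beta_0|^2$.

Take $\theta=0$ first. Let $\boldsymbol\xi$ be a standard complex Gaussian two-vector, so that

$$e^{-t|\boldsymbol\beta|^2}=\big\langle e^{2i\sqrt t\,\mathrm{Re}\,\boldsymbol\xi^\dagger\boldsymbol\beta}\big\rangle_\xi.$$

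Here $2\,\mathrm{Re}\,\boldsymbol\xi^\dagger\boldsymbol\beta=\int\mathbf s\cdot d\mathbf q$ with $\mathbf s=w\,\mathrm{Re}(ie^{i\chi}\boldsymbol\xi^*)$. Averaging over $\mathbf q$ and setting $t=1-y$ gives the exact generating function of the mean powers $p_n$:

$$\sum_np_ny^n=\big\langle e^{-(1-y)^{5/6}Y}\big\rangle_\xi,\qquad Y=\gamma\int_0^L|\mathbf s|^{5/3}dz. \tag{S2}$$

At each $z$, the variable $|\mathbf s|^2/w^2$ is exponential with unit mean. The path average of $w^2$ is $w_0^2+W^2/3$. By concavity of the $5/6$ power,

$$\langle Y\rangle=\Gamma(11/6)\,\gamma\int_0^Lw^{5/3}dz\le\sigma^2.$$

Jensen's inequality gives $p_0=\langle e^{-Y}\rangle\ge e^{-\sigma^2}$. For $\theta\ne0$, the symmetry $\boldsymbol\beta\to-\boldsymbol\beta$ yields

$$\langle e^{-|\boldsymbol\beta+\boldsymbol\beta_0|^2}\rangle=e^{-\vartheta^2}\big\langle e^{-|\boldsymbol\beta|^2}\cosh(2\,\mathrm{Re}\,\boldsymbol\beta_0^\dagger\boldsymbol\beta)\big\rangle\ge e^{-\vartheta^2-\sigma^2},$$

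which is Eq. (5).

At fixed $Y$, Eq. (S2) is a discrete stable law [15]. It describes the sum of a Poisson number, of mean $Y$, of independent positive integers $K$ with generating function $1-(1-y)^{5/6}$. For these integers,

$$\sum_{m\ge0}\Pr(K>m)\,y^m=(1-y)^{-1/6}.$$

Hence $\langle\min(K,N+1)\rangle=\sum_{m=0}^N\Pr(K>m)$ is the coefficient of $y^N$ in $(1-y)^{-7/6}$. Since $\min(\,\cdot\,,N+1)$ is subadditive,

$$\langle\min(n,N+1)\rangle\le\sigma^2\prod_{m=1}^N\Big(1+\frac1{6m}\Big). \tag{S3}$$

To restore $\theta$, let $h(\Lambda)$ be the mean of $\min(n,N+1)$ for a Poisson variable of mean $\Lambda$. Its derivative $\Pr(n\le N)$ is decreasing and at most 1. Symmetry and concavity therefore give

$$\langle h(|\boldsymbol\beta+\boldsymbol\beta_0|^2)\rangle\le\langle h(|\boldsymbol\beta|^2+\vartheta^2)\rangle\le\langle h(|\boldsymbol\beta|^2)\rangle+\vartheta^2.$$

Equation (6) follows from Eq. (S3) and $\Pr(n>N)\le\langle\min(n,N+1)\rangle/(N+1)$.

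**Proof of Eq. (7).** Light is lost if it misses the disk or fails to match the segment modes. We bound these two parts in turn.

The wedges displace the beam at the base by $\mathbf X=k^{-1}\int(L-z)\,d\mathbf q$. Its characteristic function is $\exp[-(b_0\kappa)^{5/3}]$, where

$$b_0^{5/3}=\tfrac38\gamma k^{-5/3}L^{8/3}\le b^{5/3}.$$

Let $S>0$ be the stable variable with $\langle e^{-tS}\rangle=\exp(-t^{5/6})$. The characteristic function then equals $\langle e^{-b_0^2\kappa^2S}\rangle$. The mean irradiance is thus a mixture of Gaussian spots of squared radius $w_0^2+W^2+8b_0^2S$, centered a distance $\theta L$ off axis.

Integrating Pollard's series for the density of $S$ [16] gives

$$\Pr(S>4)=\frac1\pi\sum_{m\ge1}\frac{\Gamma(5m/6)}{m!}\sin\frac{m\pi}6\;4^{-5m/6}.$$

The first three terms of the sum are below 0.1778, 0.0388 and 0.0070. For $m\ge4$ we have $\Gamma(5m/6)/m!\le1/4$, so the remainder is below 0.0036. Thus $\Pr(S>4)<0.073$. The disk contains a circle of radius $R-\theta L$ about the spot center. Keeping only the spots with $S\le4$ gives the first two terms of Eq. (7).

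Each segment mode has uniform amplitude and the phase $e^{ik|\mathbf x|^2/2L}$. Put $f=\psi e^{-ik|\mathbf x|^2/2L}$. The power that falls on a segment $Q$ but misses its mode is

$$\int_Q|f|^2-\frac1{\delta^2}\Big|\int_Qf\Big|^2=\frac1{2\delta^2}\iint_{Q\times Q}|f(\mathbf x)-f(\mathbf x')|^2.$$

Sum this over an infinite grid, which can only overestimate the loss, and average over the grid offset. The result is the mean of $1-\mathrm{Re}\,C(\mathbf s)$, where $C(\mathbf s)=\int f(\mathbf x+\mathbf s)f^*(\mathbf x)\,d^2x$. Here $\mathbf s$ is the difference of two uniform points in a segment, so $\langle s^2\rangle=\delta^2/3$.

In vacuum, the Fresnel integral gives $C=e^{-s^2/2W^2}$. A wedge at $z$ translates $f$ and adds to it the wave vector $d\mathbf q-k\,d\mathbf X/L=(z/L)\,d\mathbf q$. Therefore, for any $\theta$,

$$\langle C(\mathbf s)\rangle=\exp\!\Big(-\frac{s^2}{2W^2}-\frac38\gamma Ls^{5/3}\Big).$$

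Using $1-e^{-x}\le x$ and $\langle s^{5/3}\rangle\le(\delta^2/3)^{5/6}$ gives the last two terms of Eq. (7). The bound holds on average over offsets, and so for at least one offset.

**Clipping.** The lens removes a part of the Gaussian of norm $\epsilon=e^{-d^2/4w_0^2}<0.005$. Propagation and projection do not increase norms. Thus $\sqrt\eta$ falls by at most $\epsilon$, and $\eta$ by at most $2\epsilon<0.01$.

**Values in Table I.** In the first four rows, $(\sigma_\mathrm p^2,\sigma_\mathrm c^2)$ is approximately (0.211, 0.263), (0.217, 0.329), (1.31, 1.56) and (1.19, 1.52).

In the last three rows, $(W_\mathrm p,W_\mathrm c;\,b_\mathrm p,b_\mathrm c)$ in millimeters is approximately (451, 278; 42, 46), (135, 83; 24, 27) and (45, 28; 1.1, 1.2). At 10 km, for example, Eq. (7) and clipping give

$$\ell_\mathrm p\le0.073+0.136+0.001+0.046+0.01<0.27,$$

$$\ell_\mathrm c\le0.073+0.031+0.001+0.121+0.01<0.24.$$

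Equation (3) then gives $G\ge1-0.51/0.8>0.36$.

**Limit on the range.** Wedges leave the uniform intensity of a paraxial spherical wave unchanged, so the propagation kernel has mean square $(\lambda L)^{-2}$. If $H$ is the propagation operator between the two apertures, it follows that

$$\langle\mathrm{tr}\,H^\dagger H\rangle=\frac{A_1A_2}{(\lambda L)^2},$$

as in Ref. [12]. The efficiency of any mode is at most this trace. The segmented base fits within a radius of 0.512 m and the unit has a radius of 12.7 mm. A mean efficiency of 0.36 at 780 nm therefore requires $L<44$ km.

**Delay.** Let the air move rigidly with transverse velocity $\mathbf v$ during a control delay $\Delta$. The two-time coherence obeys Eq. (S1) with $\mathbf x-\mathbf x'$ shifted by $\mathbf v\Delta$ in the last term. Setting $\mathbf x=\mathbf x'$ and integrating removes the diffraction term, so the mean overlap of the two fields is $\exp[-\gamma L(v\Delta)^{5/3}]$.

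A launch based on the earlier $\mathbf g$ has a relative amplitude error $\varepsilon$ with $\eta|\varepsilon|^2\le\|\mathbf g(t+\Delta)-\mathbf g(t)\|^2$, by the Cauchy–Schwarz inequality. Hence

$$\langle\eta|\varepsilon|^2\rangle\le2\gamma L(v\Delta)^{5/3}.$$

For the coupling beam with $C_n^2=10^{-15}\,\mathrm m^{-2/3}$ and $v=5$ m/s, this is $1.1\times10^{-4}$ at 1 km with $\Delta=20$ µs. It is $0.016$ at 10 km with $\Delta=100$ µs. Both figures include overall phase errors, to which a ladder scheme is insensitive.
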